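\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\RU}{RU\!M\!D_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{Random unconditional constants of Walsh-Paley martingales
and changes of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Geiss proved that the random unconditional constants $\RU(X)$
of $X$-valued Walsh-Paley martingales of length $n$ grow like $n$ precisely
when $X$ is not K-convex, and at least like $n^{1/2}$ when $X$ is not
superreflexive. We derive both lower estimates, in their pointwise form, from
one elementary identity which reduces them to counting changes of sign.

\medskip
2020 Mathematics Subject Classification: 46B09, 46B07, 60G42

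\setcounter{section}{-1}
\section{Introduction}

The UMD property of a Banach space $X$ requires that changing the signs of the
differences of an $X$-valued martingale increases its $L_2$-norm by at most a
fixed factor. Averaging over the signs, as in \cite{Ga}, and fixing the length
leads to $\RU(X)$, the least $c$ for which
\[
\Big(\E_{\eps,\omega}\Big\|\sum_1^n\eps_k\,dM_k(\omega)\Big\|^2\Big)^{1/2}
\le c\,\|M_n\|_{L_2^X}
\]
whenever $\{M_k\}_0^n$ is a Walsh-Paley martingale in $X$ starting at zero.
One always has $\RU(X)\le 2n$. The main results of Geiss
\cite{G} (Theorems 3.5, 4.3 and 4.4) are
\begin{align*}
X\text{ is not K-convex}&\quad\Longleftrightarrow\quad \RU(X)\asymp n,\\
X\text{ is not superreflexive}&\quad\Longrightarrow\quad \RU(X)\succeq n^{1/2},
\end{align*}
and the converse of the second implication for spaces of type 2. He also shows
that the lower estimates are attained, with absolute constants, by martingales
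in the unit ball whose differences stay away from zero. We give a short proof
of all these assertions (see Theorems 3.2, 4.3 and 4.4).

Let $N_k$ be the value the martingale would have taken at time $k$, had the
$k$-th coin fallen the other way. Then
\[
N_{k+1}-N_k=2\,dM_k-dM_{k+1},
\]
so it suffices to estimate $\sum\eps_k(N_{k+1}-N_k)$ from below. The $N_k$ are
averages of $M_n$ over {\it disjoint} sets. In $l_1$ the norm of this sum
therefore counts the sign changes of $\eps$. In a non-superreflexive space a
single functional detects every sign change of $\omega$. The martingale
differences never have to be computed.

The martingales are those of \cite{G}. There the first estimate is obtained from
determinants, 2-summing norms and the cotype of $l_1$. The second comes from an
explicit description of the differences as a discrete Schauder system, followed
by a square function estimate and a distributional inequality. Sign changes of
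$\omega$ already appear in that argument (\cite{G}, Lemma 4.1). Closest to our
identity is an observation of Wenzel \cite{W2} (Section 5), that
$2\,dM_{2k-1}-dM_{2k}$ depends only on averages over disjoint sibling
intervals. He uses it to reduce the UMD constants of the summation operators to
a matrix problem. The order of these constants was recently determined by Lorist
and van Neerven \cite{LN}. Both papers concern the supremum over the signs, and a
lower bound for the supremum does not give one for the average. The $l_1$ case
is by now known to be elementary. For instance, it can be read off from the proof
of van Neerven's \cite{N2} (Proposition 3.1), which uses sibling blocks and a
telescoping functional. The point here is that one inequality settles this case
and the non-superreflexive one together.

The inequality is proved in Section 2 and applied in Sections 3 and 4. Section 5
is not needed for the above results. It shows that the estimate of order
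$n^{1/2}$, obtained in \cite{G} on a set of positive measure, can be achieved
at every point.

\section{Preliminaries}

All spaces are real. This is no restriction, since none of the properties
considered changes when a complex space is regarded as a real one. We write $B_X$
for the closed unit ball and $X'$ for the dual of $X$. The set
$\Omega_n=\{-1,1\}^n$ carries the uniform probability $\mu_n$. A Walsh-Paley
martingale $\{M_k\}_0^n$ is determined by an arbitrary family
$(x_\eta)_{\eta\in\Omega_n}$ in $X$: the vector $M_k(\omega)$ is the average of
the $x_\eta$ over all $\eta$ which agree with $\omega$ in the first $k$
coordinates. We put $dM_k=M_k-M_{k-1}$ and
\[
R_M(\omega)=\E_\eps\Big\|\sum_1^n\eps_k\,dM_k(\omega)\Big\|,
\]
where the $\eps_k$ are independent uniform signs. If $M$ takes its values in
$B_X$, then the definition of $\RU(X)$, applied to $M_k-M_0$, gives
\begin{equation}\label{low}
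\RU(X)\ge\tfrac12\,\E_\omega R_M(\omega).
\end{equation}
Suppose that $X$ has type $p\in(1,2]$, that is,
$(\E_\eps\|\sum\eps_ky_k\|^2)^{1/2}\le T_p(\sum\|y_k\|^p)^{1/p}$ for all finite
sequences $(y_k)$. Then H\"older's inequality and
$\|dM_k\|_{L_2^X}\le2\|M_n\|_{L_2^X}$ give
\begin{equation}\label{up}
\Big(\E_{\eps,\omega}\Big\|\sum_1^n\eps_k\,dM_k\Big\|^2\Big)^{1/2}
\le T_p\,n^{\frac1p-\frac12}\Big(\sum_1^n\|dM_k\|_{L_2^X}^2\Big)^{1/2}
\le 2T_p\,n^{\frac1p}\|M_n\|_{L_2^X}.
\end{equation}
We use Khintchine's inequality in the form
$\E_\eps|\sum\eps_ka_k|\ge(\frac13\sum a_k^2)^{1/2}$. We also use two classical
theorems, which play the same role as in \cite{G}.

\begin{itemize}
\item[(A)] (\cite{MP}, \cite{P2}) A K-convex space has type $p$ for some $p>1$.
If $X$ is not K-convex, then for all $m$ and $\lambda<1$ there are
$x_1,\dots,x_m\in B_X$ with $\|\sum a_ix_i\|\ge\lambda\sum|a_i|$ for all
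scalars $a_i$.
\item[(B)] (\cite{J3}, \cite{P1}) If $X$ is superreflexive, there are
$2\le s<\infty$ and $\gamma>0$ such that
$(\sum_1^n\|dM_k\|_{L_2^X}^s)^{1/s}\le\gamma\|M_n\|_{L_2^X}$ for all $n$ and all
Walsh-Paley martingales in $X$.
\end{itemize}
Theorem (B) enters only in the converse part of Theorem 4.4.

\section{Basic identity}

Fix $\omega\in\Omega_n$. For $1\le k\le n$ let $S_k$ be the set of those $\eta$
whose first disagreement with $\omega$ occurs in the $k$-th coordinate, and let
$S_{n+1}=\{\omega\}$. These $n+1$ sets form a partition of $\Omega_n$. Denote by
$N_k$ the average of the $x_\eta$ over $S_k$. We suppress $\omega$ in
$M_k(\omega)$ when no confusion can arise. For $k\le n$ the set defining
$M_{k-1}$ splits into two halves, which define $M_k$ and $N_k$. Hence
\begin{equation}\label{half}
M_{k-1}=\tfrac12(M_k+N_k),\qquad dM_k=\tfrac12(M_k-N_k).
\end{equation}

\begin{lemma}
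For every $\omega\in\Omega_n$,
\[
\E_\eps\Big\|\sum_1^n\eps_k(N_{k+1}-N_k)\Big\|\le3R_M(\omega).
\]
\end{lemma}

\Proof Put $dM_{n+1}=0$. By (\ref{half}) and $N_{n+1}=M_n$ we have
$N_k=M_k-2\,dM_k$ and $N_{k+1}=M_k-dM_{k+1}$ for $1\le k\le n$. Thus
\[
N_{k+1}-N_k=2\,dM_k-dM_{k+1}.
\]
It remains to apply the triangle inequality and to note that
$\E_\eps\|\sum_1^n\eps_k\,dM_{k+1}\|=\E_\eps\|\sum_2^n\eps_k\,dM_k\|
\le R_M(\omega)$, by averaging over $\eps_1$. \fin

\section{K-convexity}

Here we count the sign changes of $\eps$.

\begin{lemma}
Suppose that $\|\sum a_\eta x_\eta\|\ge\lambda\sum|a_\eta|$ for all scalars
$a_\eta$. Then, for all $\omega$ and $1\le k\le n$,
\[
\|dM_k(\omega)\|\ge\lambda\qquad\text{and}\qquad
R_M(\omega)\ge\frac\lambda3\,(n+1).
\]
\end{lemma}

\Proof Averages of the $x_\eta$ over pairwise disjoint sets satisfy the same
lower $l_1$-estimate as the $x_\eta$. Applied to $M_k$ and $N_k$, this gives the
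first assertion by (\ref{half}). Applied to $N_1,\dots,N_{n+1}$, it gives
\[
\Big\|\sum_1^n\eps_k(N_{k+1}-N_k)\Big\|
\ge\lambda\Big(2+\sum_2^n|\eps_{k-1}-\eps_k|\Big).
\]
The right-hand side has mean $\lambda(n+1)$, and Lemma 2.1 applies. \fin

\begin{theorem}
The following conditions on a Banach space $X$ are equivalent.
\begin{itemize}
\item[(1)] $X$ is not K-convex.
\item[(2)] For every $\theta>0$ and $n\ge1$ some Walsh-Paley martingale
$\{M_k\}_0^n$ with values in $B_X$ satisfies $\|dM_k(\omega)\|\ge1-\theta$ and
$R_M(\omega)\ge n/4$ for all $\omega$ and $1\le k\le n$.
\item[(3)] There is $c>0$ with $\RU(X)\ge cn$ for all $n$.
\end{itemize}
\end{theorem}

\Proof For (1)$\Rightarrow$(2) use (A) and Lemma 3.1 with $m=2^n$ and
$\lambda=\max\{\frac34,1-\theta\}$. By (\ref{low}), (2) implies (3) with
$c=\frac18$. If $X$ is K-convex, then (A) and (\ref{up}) give
$\RU(X)\le2T_p\,n^{1/p}$ for some $p>1$, so (3) fails. \fin

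\section{Superreflexivity}

Recall that $X$ fails to be superreflexive if some non-reflexive space is
finitely representable in $X$. Order $\Omega_n$ lexicographically, with $-1<1$.
We call a family $(x_\eta)_{\eta\in\Omega_n}$ {\it $\lambda$-separated} if for
every $\tau\in\Omega_n$ there is $f_\tau\in B_{X'}$ such that
\begin{equation}\label{sep}
f_\tau(x_\eta)-f_\tau(x_\xi)\ge\lambda\qquad\text{whenever }\xi<\tau\le\eta.
\end{equation}
This inequality persists when $x_\xi$ and $x_\eta$ are replaced by averages over
subsets of $\{\xi<\tau\}$ and $\{\eta\ge\tau\}$, respectively. The first lemma
is due to James \cite{J1}. We include the standard argument to make the lower
estimate self-contained.

\begin{lemma}
If $X$ is not superreflexive, then $B_X$ contains a $\lambda$-separated family
$(x_\eta)_{\eta\in\Omega_n}$ for every $n$ and every $0<\lambda<1$.
\end{lemma}

\Proof Let $Y$ be non-reflexive and finitely representable in $X$, and let
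$\lambda<\rho<1$. By Riesz's lemma there is $z\in B_{Y''}$ with
${\rm dist}(z,Y)>\rho$. We choose $g_j\in B_{Y'}$ with $z(g_j)>\rho$, and
$y_j\in B_Y$, by induction. The restriction of $z$ to the annihilator of the
finite-dimensional space $E={\rm span}\{y_i:i<j\}$ has norm
${\rm dist}(z,E)>\rho$. So we can take $g_j$ vanishing on $E$. Goldstine's
theorem then provides $y_j$ with $g_i(y_j)>\rho$ for all $i\le j$. Thus $g_j$
vanishes at $y_i$ for $i<j$ and exceeds $\rho$ at $y_i$ for $i\ge j$.

After $2^n$ steps choose a linear map $T$ from the span of the $y_i$ into $X$
with $\frac\lambda\rho\|y\|\le\|Ty\|\le\|y\|$. The vectors $Ty_i$ and Hahn-Banach
extensions of the functionals $\frac\lambda\rho\,g_jT^{-1}$, relabelled by
$\Omega_n$ in increasing order, satisfy (\ref{sep}). \fin

Now we count the sign changes of $\omega$. Put $\omega_{n+1}=-1$ and
\[
v(\omega)=\#\{1\le k\le n:\ \omega_k\ne\omega_{k+1}\}.
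\]
The involution of $\Omega_n$ given by $\omega^*_k=(-1)^{n+1-k}\omega_k$ reverses
each of the $n$ products $\omega_k\omega_{k+1}$. Therefore
\begin{equation}\label{star}
v(\omega)+v(\omega^*)=n.
\end{equation}

\begin{lemma}
If $(x_\eta)$ is $\lambda$-separated, then, for all $\omega$ and $1\le k\le n$,
\[
\|dM_k(\omega)\|\ge\frac\lambda2\qquad\text{and}\qquad
R_M(\omega)\ge\frac\lambda3\Big(\frac{v(\omega)}3\Big)^{1/2}.
\]
\end{lemma}

\Proof One of the two sets defining $M_k$ and $N_k$ entirely precedes the other.
So $\|M_k-N_k\|\ge\lambda$ by (\ref{sep}), and (\ref{half}) gives the first
assertion.

For $1\le k\le n+1$ the set $S_k$ lies in $\{\eta<\omega\}$ if $\omega_k=1$, and
in $\{\eta\ge\omega\}$ if $\omega_k=-1$. Hence
$|f_\omega(N_{k+1}-N_k)|\ge\lambda$ whenever $\omega_k\ne\omega_{k+1}$. By
Lemma 2.1 and Khintchine's inequality,
\[
3R_M(\omega)\ge\E_\eps\Big|\sum_1^n\eps_kf_\omega(N_{k+1}-N_k)\Big|
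\ge\lambda\Big(\frac{v(\omega)}3\Big)^{1/2}.
\]
\fin

\begin{theorem}
Let $X$ be non-superreflexive, $\theta>0$ and $n\ge1$. Then some Walsh-Paley
martingale $\{M_k\}_0^n$ with values in $B_X$ satisfies
\[
\inf_{1\le k\le n}\inf_\omega\|dM_k(\omega)\|\ge\frac1{2(1+\theta)}
\qquad\text{and}\qquad
\mu_n\Big\{\omega:R_M(\omega)\ge\frac{n^{1/2}}{10}\Big\}\ge\frac12.
\]
In particular, $\RU(X)\ge n^{1/2}/40$.
\end{theorem}

\Proof Apply Lemmas 4.1 and 4.2 with $\lambda=\max\{\frac34,\frac1{1+\theta}\}$.
By (\ref{star}) we have $v(\omega)\ge n/2$ on at least half of $\Omega_n$, and
there $R_M(\omega)\ge(n/96)^{1/2}\ge n^{1/2}/10$. The last assertion follows
from (\ref{low}). \fin

\begin{theorem}
If $X$ has type 2, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $X$ is not superreflexive.
\item[(2)] There is $c>0$ with $c^{-1}n^{1/2}\le\RU(X)\le c\,n^{1/2}$ for all $n$.
\item[(3)] There is $c>0$ with $c^{-1}n^{1/2}\le\RU(X)$ for all $n$.
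\end{itemize}
\end{theorem}

\Proof Theorem 4.3 and (\ref{up}) give (1)$\Rightarrow$(2), and (2) contains (3).
If $X$ is superreflexive, then the first inequality in (\ref{up}), H\"older's
inequality and (B) yield $\RU(X)\le T_2\gamma\,n^{1/2-1/s}$, so (3) fails. \fin

\noindent{\it Remark.} A related theorem of van Neerven \cite{N1} deduces
superreflexivity from the vector-valued Stein inequality, which is weaker than
the upper randomized UMD inequality. His proof also sorts disjoint intervals into
those to the left and those to the right of a branch. It works with
equal-signs-additive bases, which are not needed here.

\section{An example without exceptional points}

For the martingale used in \cite{G} the estimate of order $n^{1/2}$ fails at some
points (see the remark after Lemma 4.2 there). In view of (\ref{star}), a family
which is separated for two orders at once avoids this. To construct one we use
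the J-convexity theorem (\cite{J2}, \cite{SS}; see also \cite{W1}): if $X$ is not
superreflexive, then for all $m$ and $\delta>0$ there are $z_1,\dots,z_m\in B_X$
with
\[
\Big\|\sum_{i\ge j}z_i-\sum_{i<j}z_i\Big\|>m-\delta\qquad(j=1,\dots,m).
\]

\begin{theorem}
The martingale in Theorem 4.3 can be chosen so that
$R_M(\omega)\ge n^{1/2}/10$ for every $\omega\in\Omega_n$.
\end{theorem}

\Proof Take $\lambda$ as in the proof of Theorem 4.3, $\delta=\frac23(1-\lambda)$
and $m=2^{n+1}$. A norming functional $h_j$ of the $j$-th vector above satisfies
$h_j(z_i)\in[-1,-1+\delta)$ for $i<j$ and $h_j(z_i)\in(1-\delta,1]$ for $i\ge j$.
Label the first $2^n$ of the $z_i$ as $(u_\eta)$ and the remaining ones as
$(w_\eta)$, both in lexicographic order, and put
\[
x_\eta=\tfrac12(u_\eta+w_{\eta^*})\in B_X.
\]
If $z_j=u_\tau$, then $h_j$ varies by at most $\delta$ on the $w$'s. Hence
\[
h_j(x_\eta)-h_j(x_\xi)\ge\tfrac12(2-2\delta-\delta)=\lambda
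\qquad\text{for }\xi<\tau\le\eta,
\]
and $(x_\eta)$ is $\lambda$-separated. Exchanging the roles of $u$ and $w$ shows
that $(x_{\eta^*})$ is $\lambda$-separated as well. The martingale of the latter
family is $\omega\mapsto M_k(\omega^*)$. So the estimate for $R_M(\omega)$ in
Lemma 4.2 holds both with $v(\omega)$ and with $v(\omega^*)$, and by
(\ref{star}) one of these numbers is at least $n/2$. \fin

\end{document}
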